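\documentclass[12pt,onecolumn,journal,letterpaper,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hm}{\mathbf{H}}
\allowdisplaybreaks

\begin{document}

\title{Full Cooperation from Small Caches:\\ Exact Latency Trade-Offs in Fog Radio Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fog radio access network is considered in which $M$ edge nodes (ENs), each with a cache and a fronthaul link, serve $K$ users. When $K>M$, fully cooperating ENs achieve a normalized delivery time (NDT) of $K/M$. Existing cache-aided schemes reach this value only if every EN stores the whole library. It is shown here that the minimum NDT is exactly $K/M$ as soon as the ENs together store $\frac{K(K-1)}{(K-M)(K-M+1)}$ copies of the library. The placement is uncoded and no fronthaul is used. Hence four copies suffice whenever $K\geq 2M$, however large the network is, and the number of copies tends to one as $K/M$ grows. The storage spent beyond the first copy is within a factor $2+M/(K-M)$ of the least possible. With a single copy, the minimum fronthaul load needed for the same edge latency is shown to be exactly $(M-1)/M$ files per EN, for every $K\geq M$. Together with a further scheme for $M>K$, this determines the minimum NDT in several low-cache regimes, for serial and for pipelined transmission, and shows that splitting files between the cloud and the caches is suboptimal. The main construction assigns subfiles to sets of ENs of all sizes by a step-up threshold rule, which makes the delivery equations block triangular without leaving any signal dimension unused.
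\end{abstract}

\section{Introduction}\label{sec:intro}
Base stations that hold the same data can cancel interference jointly. In a fog radio access network (F-RAN), an edge node (EN) can obtain data in two ways: from a cache that is filled before the requests are known, or from a cloud processor over a fronthaul link. Both resources are limited. A basic design question is therefore how much of them is needed before the ENs perform as well as one multi-antenna transmitter.

Sengupta, Tandon and Simeone \cite{STS} formulated this question in terms of the normalized delivery time (NDT), a high-SNR measure of latency. For $M$ ENs and $K$ users, they derived a cut-set lower bound and approached it within a factor of $2$. Their scheme splits each file among interference alignment, zero-forcing (ZF) from the caches, and ZF from the cloud. Consider the usual situation in which the users outnumber the ENs, and let each EN store a fraction $\mu\geq 1/M$ of the library. Without fronthaul, this scheme has NDT $K/M+1-\mu$. It thus attains the full-cooperation value $K/M$ only with $M$ complete copies of the library. The lower bound leaves open the possibility that little more than one copy is enough.

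In this paper, we show that the lower bound gives the correct picture. The penalty $1-\mu$ can be removed entirely with a number of copies that is bounded in terms of the ratio $K/M$ alone. This is an exact statement for each finite network, and it determines the minimum NDT for all larger caches and all fronthaul rates. We also find the exact fronthaul load that removes the penalty when only one copy is stored.

\begin{example}\label{ex:intro}
Let $M=20$ and $K=40$, so that full cooperation has NDT $2$. Without fronthaul, the minimum NDT was known at $\mu=1/20$ and at $\mu=1$, and the scheme of \cite{STS} achieves $3-\mu$ in between. We prove that it equals $2$ for every $\mu\geq 13/70\approx 0.186$. By the cut-set bound, it exceeds $2$ for $\mu<2/21\approx0.095$. If the number of users grows to $K=200$, then $1.23$ copies of the library are enough for the ideal NDT of $10$.

Suppose instead that $\mu=1/20$ and that the cloud is used to obtain the ideal edge latency. The scheme of \cite{STS} sends $1.9$ files on each fronthaul link when $K=40$, and $9.5$ files when $K=200$. We show that the minimum is $0.95$ files in both cases.
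\end{example}

\noindent\textbf{Related Work:} Interference management with transmitter caches was introduced by Maddah-Ali and Niesen \cite{MN}, who studied the $3\times3$ network. With one-shot linear delivery, $M\mu$ copies of the library allow $\min\{M\mu,K\}$ users to be served at a time \cite{NMA}; see \cite{ZS} for the corresponding F-RAN. The architecture of \cite{HND} relies on alignment for the X channel \cite{CJ}. References \cite{XTL,GENE} combine alignment with ZF, as was done for cooperative interference channels in \cite{AEV}. For $K>M$ and no receiver caches, the best NDT reported in these works is again $K/M+1-\mu$ \cite{GENE}. To our knowledge, no earlier scheme attains $K/M$ with $\mu<1$ and no fronthaul in this regime.

Our constructions draw on several known ideas. Real interference alignment is due to \cite{Mot}, and we use it through the theorem of Kleinbock \cite{Kl}, as in \cite{MN}. Coding across a matched family of channel states comes from ergodic alignment \cite{Nazer}, and product patterns of states come from blind alignment \cite{GWJ}. Pre-cancellation of known interference is standard in cognitive networks \cite{LSW}. Our placement rule is an integer version of the Benjamini--Hochberg step-up procedure \cite{BH}, and we use the leave-one-out property familiar from its analysis. The scheme for $M>K$ has the Cauchy--Vandermonde structure of cross-subspace alignment \cite{JSJ}. All of our converses follow from the bound of \cite{STS}.

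\noindent\textbf{Main Contributions:} The results are the following.
\begin{itemize}
\item For $K>M$, we prove that the minimum NDT is exactly $K/M$, for every fronthaul rate, whenever
\[
M\mu\geq\frac{K(K-1)}{(K-M)(K-M+1)}.
\]
The number of copies beyond the first is order-optimal when $K/M$ is bounded away from one (Proposition \ref{prop:main}).
\item For $K\geq M$ and $\mu=1/M$, we show that a fronthaul load of $(M-1)/M$ files per EN is necessary and sufficient for the ideal edge latency. This yields the minimum NDT for all $\mu\leq1/M$ at high fronthaul rates (Proposition \ref{prop:low}).
\item For $M>K$, we obtain the minimum NDT at all fronthaul rates when $\mu\leq\frac{M-K}{M(M-1)}$. We also complete its characterization for $\mu\leq 1/M$ at low fronthaul rates (Proposition \ref{prop:low}).
\item For pipelined transmission with $K\geq M$ and fronthaul rate at least $(M-1)/K$, we find the exact cache size at which the ideal NDT is reached (Proposition \ref{prop:pipe}).
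\end{itemize}
We do not determine the minimum NDT for all parameters. The remaining cases are listed in Section \ref{sec:open}.

Section \ref{sec:model} describes the model, and Section \ref{sec:lb} recalls the lower bound. The new schemes are presented in Section \ref{sec:ub}. Sections \ref{sec:opt} and \ref{sec:pipe} derive the minimum NDT for serial and pipelined transmission, respectively. Section \ref{sec:open} discusses extensions, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

\noindent\textbf{Notation:} We write $[a:b]=\{a,a+1,\ldots,b\}$ and $(x)^+=\max\{0,x\}$. Logarithms are in base $2$. The field of rational functions over $\mathbb{Q}$ in indeterminates $z_1,\ldots,z_d$ is $\mathbb{Q}(z_1,\ldots,z_d)$.

\section{System Model and Performance Metrics}\label{sec:model}
We use the model of \cite{STS}. Unless stated otherwise, $M\geq2$ and $K\geq2$.

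\subsection{System Model}
The library consists of $N\geq K$ independent uniform files of $L$ bits. Each EN stores a function of each file, of size at most $\mu L$ bits. These functions are chosen before the demands and the channel are known. The placement is \emph{uncoded} if they select subsets of the bits. The quantity $M\mu$ is the number of copies of the library held by the ENs together.

Each user then requests one file. The cloud holds the library and is connected to each EN by a separate link that carries $r\log P$ bits per channel use. Each EN forms its input $X_m$, of average power at most $P$, from its cache, its fronthaul message, the demands and the channel. User $k$ receives
\begin{equation}
Y_k[t]=\sum_{m=1}^M h_{km}X_m[t]+Z_k[t],
\end{equation}
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The matrix $\Hm=(h_{km})$ is constant during delivery and known to all nodes. Its entries are drawn i.i.d.\ from a distribution with a density on $\mathbb{C}$.

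A family of policies is \emph{feasible} if, for almost every $\Hm$ and all sufficiently large $P$, the error probability for the worst demand vanishes as $L\to\infty$. As usual in real interference alignment, how large $P$ must be may depend on $\Hm$.

\subsection{Performance Metric: Normalized Delivery Time}
Let $T_F$ and $T_E$ be the durations of the fronthaul and wireless transmissions. The fronthaul-NDT $\delta_F$ and the edge-NDT $\delta_E$ are the limits of $T_F\log P/L$ and $T_E\log P/L$, taken first as $L\to\infty$ and then as $P\to\infty$. In \emph{serial} operation one transmission follows the other, and the NDT is $\delta_F+\delta_E$. Its infimum over feasible policies is $\delta^*(\mu,r)$. In \emph{pipelined} operation the two may overlap, and the infimum of the total normalized duration is $\delta^*_{\mathsf P}(\mu,r)$.

It is convenient to describe a scheme without reference to $r$.

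\begin{Def}[\textit{Achievable triple}]
The \emph{fronthaul load} of a serial policy is the largest number of bits on a fronthaul link divided by $L$, in the same limit. A triple $(\mu,\delta_E,f)$ is \emph{achievable} if, for every $\eta>0$, a feasible family of serial policies has cache size $\mu$, edge-NDT at most $(1+\eta)\delta_E$ and fronthaul load at most $(1+\eta)f$.
\end{Def}

By file splitting, the achievable triples form a convex set. An achievable triple gives
\begin{equation}\label{eq:conv}
\delta^*(\mu',r)\leq\delta_E+\frac fr,\qquad
\delta^*_{\mathsf P}(\mu',r)\leq\max\Big\{\delta_E,\frac fr\Big\}
\end{equation}
for all $\mu'\geq\mu$, where $f/r=0$ if $f=0$. The second inequality is the block-Markov conversion of \cite[Sec.~VI-B]{STS}. The three basic schemes of \cite[Prop.~3, Lemmas 2 and 3]{STS} achieve
\begin{equation}\label{eq:known}
\mathsf{Cl}=\Big(0,\frac{K}{\min\{M,K\}},\frac KM\Big),\quad
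\mathsf{ZF}=\Big(1,\frac{K}{\min\{M,K\}},0\Big),\quad
\mathsf{IA}=\Big(\frac1M,\frac{M+K-1}{M},0\Big).
\end{equation}

\section{Lower Bound on the Minimum NDT}\label{sec:lb}
We recall the cut-set bound and extract the consequence that is relevant for $K\geq M$.

\begin{prop}[\textit{Cut-Set Bound} {\cite[Prop.~1 and Cor.~4]{STS}}]\label{prop:lb}
Every feasible family of serial policies satisfies $\delta_E\geq1$ and, with $f=r\delta_F$,
\begin{equation}\label{eq:cut}
\ell\delta_E+(M-\ell)f\geq K-(M-\ell)(K-\ell)\mu,\qquad \ell\in[0:\min\{M,K\}].
\end{equation}
For pipelined transmission, $\delta^*_{\mathsf P}(\mu,r)\geq1$ and, for the same values of $\ell$,
\begin{equation}\label{eq:cutp}
\big(\ell+(M-\ell)r\big)\,\delta^*_{\mathsf P}(\mu,r)\geq K-(M-\ell)(K-\ell)\mu .
\end{equation}
\end{prop}

\begin{Cor}[\textit{Lower Bound for $K\geq M$}]\label{cor:lb}
Let $K\geq M$ and $\mu_-=\dfrac{K}{M(K-M+1)}$. Then
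\begin{equation}\label{eq:lb}
\delta^*(\mu,r)\geq\frac KM+\frac{(K-M+1)(\mu_--\mu)^+}{\max\{r,M-1\}}.
\end{equation}
\end{Cor}
\begin{proof}
Put $\epsilon=\delta_E-K/M$. The choice $\ell=M$ in \eqref{eq:cut} gives $\epsilon\geq0$, and $\ell=M-1$ gives
\begin{equation}\label{eq:face}
(M-1)\epsilon+r\delta_F\geq\frac KM-(K-M+1)\mu=(K-M+1)(\mu_--\mu).
\end{equation}
The left-hand side is nonnegative and at most $\max\{r,M-1\}(\epsilon+\delta_F)$.
\end{proof}

\section{Upper Bounds on the Minimum NDT}\label{sec:ub}
We first reduce the design problem to linear algebra over a field of rational functions. We then construct one cache-aided scheme and two schemes that use the caches and the cloud jointly.

\subsection{Formal Linear Schemes}
Although the physical channel is constant, real interference alignment lets us work as if we could choose a pattern of channel states. The only requirement is that each state, taken alone, be generic. Different states may share coefficients.

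\begin{Def}[\textit{Formal linear scheme}]\label{def:formal}
Let $\F=\mathbb{Q}(z_1,\ldots,z_d)$. A formal linear scheme with $n$ slots and $a$ symbols per file delivers $w_{k,1},\ldots,w_{k,a}\in\F$ to each user $k$. It consists of the following.

\noindent\textit{a) Channel states:} Matrices $\Hm_1,\ldots,\Hm_n\in\F^{K\times M}$. Within each matrix, the entries are nonzero rational multiples of $KM$ distinct indeterminates.

\noindent\textit{b) Placement:} Sets $\Sc_1,\ldots,\Sc_a\subseteq[1:M]$, possibly empty. EN $m$ knows $w_{k,s}$ for all $k$ if $m\in\Sc_s$.

\noindent\textit{c) Fronthaul:} For each $m$, a list of $\phi_m$ linear forms over $\F$ in all the symbols, which are given to EN $m$.

\noindent\textit{d) Transmission and decoding:} Inputs $x_m(i)$ for $i\in[1:n]$, each an $\F$-linear combination of what EN $m$ knows. Every $w_{k,s}$ must be an $\F$-linear combination of the outputs $y_k(i)=\sum_m(\Hm_i)_{km}x_m(i)$, $i\in[1:n]$.
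\end{Def}

\begin{lemma}[\textit{Emulation on a Constant Channel}]\label{lem:emul}
Given a formal linear scheme, the triple
\begin{equation}
\bigg(\frac{1}{Ma}\sum_{s=1}^a|\Sc_s|,\ \ \frac na,\ \ \frac1{Ma}\sum_{m=1}^M\phi_m\bigg)
\end{equation}
is achievable with uncoded placement.
\end{lemma}
\begin{proof}
See Appendix \ref{ap:emul}. The symbols are taken to be integer polynomials. In slot $i$, the inputs are evaluated at a point at which $\Hm_i$ equals the physical channel.
\end{proof}

\subsection{Cache-Aided Policies}
An edge-NDT of $K/M$ means that $Ka=Mn$. Each of the $Mn$ inputs must then carry one new symbol, so no EN can leave a dimension unused to protect the transmissions of another. The following example shows how this can be arranged without full replication.

\begin{example}[\textit{Nested cooperation}]\label{ex:nested}
Let $M=2$ and $K=4$. We use $16$ slots $\omega\in[1:4]^2$, in which the coefficient from EN $m$ to user $k$ is $z_{k,m,\omega_m}$. User $k$ computes $\hat y_k(\alpha)=\sum_\omega\omega_1^{\alpha_1-1}\omega_2^{\alpha_2-1}y_k(\omega)$ for $\alpha\in[1:4]^2$. After an invertible change of variables at each EN, from $x_m$ to $u_m$, this reads
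\[
\hat y_k(\alpha)=\sum_{i=1}^4 i^{\alpha_1-1}z_{k,1,i}\,u_1(\alpha_2,i)+\sum_{i=1}^4 i^{\alpha_2-1}z_{k,2,i}\,u_2(\alpha_1,i).
\]
In the array below, EN $1$ thus controls four unknowns per column and EN $2$ controls four unknowns per row. Each nonempty entry carries one symbol for every user and lists the ENs that cache those symbols.
\[
\begin{array}{c|cccc}
 &\alpha_2=1&\alpha_2=2&\alpha_2=3&\alpha_2=4\\\hline
\alpha_1=1&\{1,2\}&\{1,2\}&\{1\}&\{1\}\\
\alpha_1=2&\{1,2\}&\{1,2\}&\emptyset&\emptyset\\
\alpha_1=3&\{2\}&\emptyset&\emptyset&\emptyset\\
\alpha_1=4&\{2\}&\emptyset&\emptyset&\emptyset
\end{array}
\]
The entries marked $\{1,2\}$ give $16$ equations in the $16$ unknowns of the first two rows and columns. Both ENs can solve them. The entry $(1,3)$ gives four equations in $u_1(3,\cdot)$ and $u_2(1,\cdot)$. EN $1$ has already computed $u_2(1,\cdot)$, so it cancels this term and solves for $u_1(3,\cdot)$ by itself. The other three entries are handled in the same way. Each user receives $8$ symbols in $16$ slots, which is the ideal NDT $K/M=2$, while $\mu=3/4$.
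\end{example}

The next proposition extends the example to all networks with more users than ENs.

\begin{prop}[\textit{Achievable NDT with Nested Cooperation}]\label{prop:nested}
Let $K>M$, and define
\begin{equation}\label{eq:muplus}
\tau(M,K)=\frac{K(K-1)}{(K-M)(K-M+1)},\qquad \mu_+=\min\Big\{1,\frac{\tau(M,K)}{M}\Big\}.
\end{equation}
The triple $(\mu_+,K/M,0)$ is achievable with uncoded placement.
\end{prop}
\begin{proof}
The proof is given in Appendix \ref{ap:nested}. Its main ideas are outlined below.
\end{proof}

The array becomes an $M$-dimensional grid of side $D$. EN $m$ controls $D$ unknowns on each grid line in direction $m$. If a set $\Sc$ of ENs is responsible for a grid point, its members share the $K$ equations at that point, about $K/|\Sc|$ each. A member then needs about $D|\Sc|/K$ points of its line to use up its $D$ unknowns. This suggests assigning to the point $\alpha$ the largest set $\Sc$ for which
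\begin{equation}\label{eq:stepup}
\alpha_m\leq D|\Sc|/K\quad\text{for all }m\in\Sc,
\end{equation}
up to rounding. Under this rule, the ENs outside $\Sc$ interfere only through symbols cached by strict supersets of $\Sc$. The members of $\Sc$ know this interference and cancel it. Moreover, a typical point has only about $M|\Sc|/K$ coordinates below the threshold in \eqref{eq:stepup}. Large sets are therefore rare when $M<K$, and the storage is small.

\begin{remark}[\textit{Unequal replication}]
The general schemes of \cite{NMA,GENE} store every bit at the same number of ENs. Here the number ranges from $1$ to $M$. The few heavily replicated subfiles occupy dimensions that would otherwise be lost to alignment.
\end{remark}

\subsection{Cache and Cloud-Aided Policies}
When only one copy of the library is stored, the cloud can take the place of the replicated subfiles. It does not need to send the precoded signals. It only tells each EN what its inputs must sum to over certain groups of slots.

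\begin{prop}[\textit{Achievable NDT with One Cached Copy}]\label{prop:cloud}
For $K\geq M$, the triple $\big(\frac1M,\frac KM,\frac{M-1}M\big)$ is achievable with uncoded placement.
\end{prop}
\begin{proof}
See Appendix \ref{ap:cloud}.
\end{proof}

For $M>K$, the cloud can be used differently. The cached symbols are aligned so that their interference lies in a small space. The cloud delivers the uncached symbols in this space and subtracts the interference from them in advance, at no extra fronthaul cost.

\begin{prop}[\textit{Achievable NDT with More ENs than Users}]\label{prop:many}
For $M\geq K$, let $\mu_c=\dfrac{M-K}{M(M-1)}$. The triple $\big(\mu_c,1,\frac KM(1-M\mu_c)\big)$ is achievable with uncoded placement.
\end{prop}
\begin{proof}
See Appendix \ref{ap:many}.
\end{proof}

\section{Characterization of the Minimum NDT}\label{sec:opt}
We now compare the bounds of Sections \ref{sec:lb} and \ref{sec:ub} for serial transmission.

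\subsection{Minimum NDT with More Users than ENs}
The following is the main result of the paper.

\begin{prop}[\textit{Minimum NDT for $K>M$}]\label{prop:main}
Let $K>M$. For every fronthaul rate $r\geq0$,
\begin{equation}\label{eq:main}
\delta^*(\mu,r)=\frac KM\qquad\text{for all }\mu\in[\mu_+,1],
\end{equation}
and this value is achieved with uncoded placement and no fronthaul. For $\mu<\mu_-$, we have $\delta^*(\mu,r)>K/M$. Consequently, the threshold $\mu_{\mathsf{th}}=\inf\{\mu:\delta^*(\mu,r)=K/M\}$ satisfies
\begin{equation}\label{eq:th}
\frac{M-1}{K-M+1}\ \leq\ M\mu_{\mathsf{th}}-1\ \leq\ \Big(2+\frac{M}{K-M}\Big)\frac{M-1}{K-M+1}.
\end{equation}
\end{prop}
\begin{proof}
Proposition \ref{prop:nested} and \eqref{eq:conv} give $\delta^*(\mu,r)\leq K/M$ for $\mu\geq\mu_+$. Corollary \ref{cor:lb} gives $\delta^*(\mu,r)\geq K/M$ for all $\mu$, with strict inequality for $\mu<\mu_-$. Hence $\mu_-\leq\mu_{\mathsf{th}}\leq\mu_+$. The bounds \eqref{eq:th} follow from
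\[
M\mu_--1=\frac{M-1}{K-M+1},\qquad \tau(M,K)-1=\frac{(2K-M)(M-1)}{(K-M)(K-M+1)}.\qedhere
\]
\end{proof}

\begin{remark}[\textit{Number of copies}]
Since $\tau(M,K)\leq(1-M/K)^{-2}$, four copies suffice whenever $K\geq2M$. In this range, \eqref{eq:th} determines the storage needed beyond the first copy within a factor of $3$. For any fixed ratio $K/M>1$, the interval $[\mu_+,1]$ has length $1-O(1/M)$. In terms of degrees of freedom (DoF), the network has exactly the $M$ DoF of the multi-antenna broadcast channel on this interval.
\end{remark}

\subsection{Minimum NDT in the Low-Cache Regime}
We next consider $\mu\leq1/M$, where the cloud is needed unless $\mu=1/M$.

\begin{prop}[\textit{Minimum NDT for $\mu\leq1/M$}]\label{prop:low}
Let $\mu\in[0,1/M]$ and $r>0$.
\begin{itemize}
\item[(a)] If $K\geq M$ and $r\geq M-1$, then
\begin{equation}\label{eq:lowa}
\delta^*(\mu,r)=\frac KM+\frac{K(1-M\mu)}{Mr}+\frac{(M-1)\mu}{r}.
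\end{equation}
\item[(b)] If $M\geq K$ and $\mu\leq\mu_c$, then
\begin{equation}\label{eq:lowb}
\delta^*(\mu,r)=1+\frac{K(1-M\mu)}{Mr}.
\end{equation}
\item[(c)] For all $M$ and $K$, if $r\leq1/(M-1)$, then
\begin{equation}\label{eq:lowc}
\delta^*(\mu,r)=\max\Big\{1,\frac KM+(M-1)\mu\Big\}+\frac{K(1-M\mu)}{Mr}.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
Write $f_0=\frac KM(1-M\mu)$. The choice $\ell=0$ in \eqref{eq:cut} gives $f\geq f_0$.

(a) Use the triple of Proposition \ref{prop:cloud} on a fraction $M\mu$ of each file and $\mathsf{Cl}$ on the rest. This achieves
\begin{equation}\label{eq:mix}
\Big(\mu,\ \frac KM,\ \frac KM-(K-M+1)\mu\Big).
\end{equation}
The last entry equals $f_0+(M-1)\mu$, so the NDT is \eqref{eq:lowa}. It coincides with \eqref{eq:lb} when $r\geq M-1$.

(b) Combining $\mathsf{Cl}$ with Proposition \ref{prop:many} achieves $(\mu,1,f_0)$. The converse follows from $\delta_E\geq1$ and $f\geq f_0$.

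(c) The case $M\leq K$ is \cite[Prop.~7]{STS}. Let $M>K$. For $\mu\leq\mu_c$ the maximum in \eqref{eq:lowc} is $1$, and (b) applies. Both $\mathsf{IA}$ and the triple of Proposition \ref{prop:many} satisfy $\delta_E=K/M+(M-1)\mu$ and $f=f_0$. Their convex combinations therefore achieve \eqref{eq:lowc} for $\mu\in[\mu_c,1/M]$. Conversely, \eqref{eq:cut} with $\ell=1$ gives
\begin{align*}
\delta_E+\frac fr&=\big(\delta_E+(M-1)f\big)+\Big(\frac1r-(M-1)\Big)f\\
&\geq K-(M-1)(K-1)\mu+\Big(\frac1r-(M-1)\Big)f_0=\frac KM+(M-1)\mu+\frac{f_0}r.\qedhere
\end{align*}
\end{proof}

\begin{remark}[\textit{File splitting is suboptimal}]
Let $K\geq M$ and $\mu=1/M$. By \eqref{eq:face}, an edge-NDT of $K/M$ requires $f\geq(M-1)/M$, so the load in Proposition \ref{prop:cloud} is the minimum. Splitting files among the schemes \eqref{eq:known} requires $(1-\mu)K/M$, which is $K/M$ times larger.
\end{remark}

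\section{Pipelined Fronthaul-Edge Transmission}\label{sec:pipe}
The same triples yield exact results when the fronthaul and wireless transmissions overlap.

\begin{prop}[\textit{Minimum NDT for Pipelined Transmission}]\label{prop:pipe}
The following statements hold.
\begin{itemize}
\item[(a)] If $K>M$ and $\mu\geq\mu_+$, then $\delta^*_{\mathsf P}(\mu,r)=K/M$ for all $r\geq0$.
\item[(b)] If $K\geq M$ and $r\geq(M-1)/K$, then $\delta^*_{\mathsf P}(\mu,r)=K/M$ if and only if $\mu\geq(1-r)^+\mu_-$.
\item[(c)] If $M\geq K$, $\mu\leq\mu_c$ and $r>0$, then $\delta^*_{\mathsf P}(\mu,r)=\max\big\{1,\frac{K(1-M\mu)}{Mr}\big\}$.
\end{itemize}
\end{prop}
\begin{proof}
For $K\geq M$, the choice $\ell=M$ in \eqref{eq:cutp} gives $\delta^*_{\mathsf P}\geq K/M$. Part (a) then follows from Proposition \ref{prop:nested} and \eqref{eq:conv}.

For (b), substituting $\delta^*_{\mathsf P}=K/M$ and $\ell=M-1$ in \eqref{eq:cutp} gives $\mu\geq(1-r)\mu_-$. Conversely, $r\geq(M-1)/K$ implies $(1-r)^+\mu_-\leq1/M$. At this cache size, the triple \eqref{eq:mix} has load $f=\frac KM\min\{r,1\}$. Thus $f/r\leq K/M$, and \eqref{eq:conv} applies.

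For (c), apply \eqref{eq:conv} to the triple $(\mu,1,\frac KM(1-M\mu))$ obtained in the proof of Proposition \ref{prop:low}(b). The converse consists of $\delta^*_{\mathsf P}\geq1$ and \eqref{eq:cutp} with $\ell=0$.
\end{proof}

In the setting of (b), the scheme of \cite{STS} reaches the ideal NDT at $\mu=(1-r)^+$. The optimal cache size is smaller by the factor $\mu_-$, which is close to $1/M$ when $K\gg M$.

\section{Generalizations and Open Problems}\label{sec:open}

\subsection{Inter-File Coding}
It is asked in \cite[Sec.~VII-B]{STS} what can be gained by coding across files in the caches. The bound $\delta_E\geq K/M$ does not involve the caches. Proposition \ref{prop:main} therefore shows that nothing can be gained when $K>M$ and $\mu\geq\mu_+$. The question remains open for smaller caches.

\subsection{The Remaining Parameters}
For $K>M$, the threshold is located between $\mu_-$ and $\mu_+$, but its exact value is not determined here. For $M\geq 2$, the bound $\mu_+$ is below $1$ only when $K-M$ is at least of order $\sqrt M$. Our results also leave open the serial NDT for $1/M<\mu<\mu_+$, and for $0<\mu\leq1/M$ at intermediate fronthaul rates. For $M\geq K$, we have not treated $\mu>1/M$, nor $\mu_c<\mu\leq1/M$ with $r>1/(M-1)$, apart from the case $M=K$ in Proposition \ref{prop:low}(a).

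\subsection{Finite SNR and Imperfect CSI}
Like other results based on real interference alignment, ours are high-SNR statements that assume exact channel knowledge. The nested scheme also uses a number of slots that is exponential in $M$. We do not know how much of its gain survives with short symbol extensions or imperfect channel state information.

\section{Conclusions}\label{sec:conc}
When the users outnumber the ENs by a fixed ratio, a bounded number of uncoded copies of the library gives exactly the high-SNR latency of full cooperation. A single copy gives the same edge latency with a fronthaul load of less than one file per EN, whatever the number of users. These results, together with a scheme for networks with more ENs than users, show that the cut-set bound of \cite{STS} is the minimum NDT over wide ranges of parameters.

\appendices

\section{Proof of Lemma \ref{lem:emul}}\label{ap:emul}

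\subsection{Integer Symbols}
Multiply each fronthaul form by a nonzero polynomial, and multiply all inputs by one common nonzero polynomial. We may then assume that the fronthaul forms, the inputs $x_m(i)$ and the outputs $y_k(i)$ are linear forms in the symbols with coefficients in $\mathbb{Z}[z_1,\ldots,z_d]$.

Let $\Pc(\Delta,Q)$ be the set of polynomials of total degree at most $\Delta$ whose coefficients are integers in $[-Q,Q]$. It has $(2Q+1)^{\nu_\Delta}$ elements, where $\nu_\Delta=\binom{\Delta+d}{d}$. There is an integer $c_0\geq1$, depending only on the scheme, such that all the forms above lie in $\Pc(\Delta+c_0,c_0Q)$ whenever the symbols lie in $\Pc(\Delta,Q)$. Fix $\Delta$ and put $I=\nu_{\Delta+c_0}$.

\subsection{Evaluation Points}
We use the following consequence of \cite[Thm.~1.1]{Kl}. Let $g_1,\ldots,g_s$ be holomorphic on $\mathbb{C}^d$, with $1,g_1,\ldots,g_s$ linearly independent over $\mathbb{R}$, and let $v>(s-1)/2$. Then, for almost every $\zeta\in\mathbb{C}^d$, the inequality
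\[
\Big|q_0+\sum_{j=1}^s q_jg_j(\zeta)\Big|\leq\Big(\max_{1\leq j\leq s}|q_j|\Big)^{-v}
\]
has only finitely many integer solutions with $(q_1,\ldots,q_s)\neq0$.

Apply this to the $I-1$ nonconstant monomials of degree at most $\Delta+c_0$, with $v=I/2$. Almost every $\zeta$ is not a root of any nonzero integer polynomial, so the finitely many exceptions can be absorbed in a constant. We obtain a set $G\subseteq\mathbb{C}^d$ of full measure such that every $\zeta\in G$ has a constant $\kappa(\zeta)>0$ with
\begin{equation}\label{eq:dioph}
|g(\zeta)|\geq\kappa(\zeta)\,R^{-I/2}\qquad\text{for all $R\geq1$ and all nonzero }g\in\Pc(\Delta+c_0,R).
\end{equation}

By Definition \ref{def:formal}, the equation $\Hm_i(\zeta)=\Hm$ fixes $KM$ coordinates of $\zeta$ as nonzero multiples of the entries of $\Hm$. It leaves the other coordinates free. By Fubini's theorem, for almost every $\Hm$ there are points $\zeta_1,\ldots,\zeta_n\in G$ with $\Hm_i(\zeta_i)=\Hm$ for all $i$. Fix such an $\Hm$ and such points.

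\subsection{One Round of Transmission}
Let $Q=\lfloor P^{1/(I+3)}\rfloor$, and take the symbols in $\Pc(\Delta,Q)$. The cloud sends the coefficients of the fronthaul forms. EN $m$ computes the polynomials $x_m(i)$ and transmits the number $\gamma\,x_m(i)(\zeta_i)$ in the $i$th channel use. We have $|x_m(i)(\zeta_i)|\leq CQ$ for a constant $C$ that does not depend on $P$. The choice $\gamma=\sqrt P/(CQ)$ therefore meets the power constraint.

Since $\Hm_i(\zeta_i)=\Hm$, user $k$ receives $\gamma\,y_k(i)(\zeta_i)$ plus noise. By \eqref{eq:dioph}, distinct polynomials in $\Pc(\Delta+c_0,c_0Q)$ produce points at distance at least
\[
\gamma\,\kappa(\zeta_i)(2c_0Q)^{-I/2}\geq C'P^{1/(2I+6)},
\]
where $C'>0$ does not depend on $P$. Call the round \emph{bad} if one of its $Kn$ noise samples has modulus at least half of this last quantity. This event depends only on the noise. For large $P$, its probability is at most $\varepsilon=1/\log P$. In a round that is not bad, user $k$ recovers all the polynomials $y_k(i)$, and hence all of its symbols.

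\subsection{Outer Code and Balancing}
Split every file into $a$ equal pieces, and store piece $s$ at the ENs in $\Sc_s$. At delivery, each piece requested by each user is encoded separately into $B$ symbols from $\Pc(\Delta,Q)$. Repeated demands are treated as distinct. Let $q=|\Pc(\Delta,Q)|$. By the Gilbert--Varshamov bound, there is a code with minimum distance greater than $4\varepsilon B$ that carries at least $B((1-4\varepsilon)\log q-1)$ bits. Every node that holds a piece can compute its codeword. The $B$ symbols are sent in $B$ rounds. As $B\to\infty$, at most $2\varepsilon B$ rounds are bad with probability tending to one, and then all pieces are decoded.

With $o(1)$ denoting terms that vanish as $P\to\infty$, we have
\[
L=(1+o(1))\,aB\,\frac{\nu_\Delta}{I+3}\log P,\qquad T_E=nB,
\]
and link $m$ carries $(1+o(1))\,\phi_mB\frac{I}{I+3}\log P$ bits. The edge-NDT is thus $\frac na\cdot\frac{I+3}{\nu_\Delta}$, and the load on link $m$ is $\frac{\phi_m}{a}\cdot\frac I{\nu_\Delta}$. Both correction factors tend to one as $\Delta\to\infty$.

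Finally, split each file into $M$ equal parts and apply the scheme to them with the $M$ cyclic relabelings of the ENs. All fronthaul messages are sent before the wireless transmission. The storage and the load of every EN then equal their averages over the ENs, which proves the lemma.

\section{Proof of Proposition \ref{prop:nested}}\label{ap:nested}
We construct a formal linear scheme. Let $D=\operatorname{lcm}(1,\ldots,K)$ and $\Omega=[1:D]^M$.

\subsection{The Step-Up Placement}
Let $\Sc\subseteq[1:M]$ be nonempty, and distribute the users among its members in round-robin order. That is, if $m$ is the $j$th smallest element of $\Sc$, put
\[
\mathcal J_m(\Sc)=\{k\in[1:K]:k\equiv j \bmod |\Sc|\},\qquad
c_m(\Sc)=|\mathcal J_m(\Sc)|=\Big\lfloor\frac{K-j}{|\Sc|}\Big\rfloor+1.
\]
Then $c_m(\Sc)\in[1:K]$ divides $D$, and
\begin{equation}\label{eq:loads}
\sum_{m\in\Sc}c_m(\Sc)=K,\qquad |\Sc|\,c_m(\Sc)\leq K-1+|\Sc|.
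\end{equation}
Enlarging $\Sc$ cannot decrease $j$ or $|\Sc|$. Hence
\begin{equation}\label{eq:mono}
c_m(\Sc')\leq c_m(\Sc)\qquad\text{whenever }m\in\Sc\subseteq\Sc'.
\end{equation}

Call $\Sc$ \emph{admissible} for $\alpha\in\Omega$ if $\alpha_m\leq D/c_m(\Sc)$ for all $m\in\Sc$. The empty set is always admissible. By \eqref{eq:mono}, a union of admissible sets is admissible. So there is a largest admissible set, which we denote by $\Sc(\alpha)$. Decreasing a coordinate of $\alpha$ can only enlarge $\Sc(\alpha)$.

An \emph{$m$-line} is a set of $D$ points of $\Omega$ that agree outside coordinate $m$. The $m$-line through $\alpha$ is denoted by $\Lambda_m(\alpha)$. The \emph{owner} of an $m$-line is the set $\Sc(\alpha^\circ)$, where $\alpha^\circ$ is the point of the line with $\alpha^\circ_m=1$.

\begin{lemma}[\textit{Structure of a Line}]\label{lem:line}
Let $\Lambda$ be an $m$-line with owner $\mathcal O$. Then $m\in\mathcal O$, and for $\alpha\in\Lambda$ the following hold.
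\begin{itemize}
\item[(i)] If $\alpha_m\leq D/c_m(\mathcal O)$, then $\Sc(\alpha)=\mathcal O$.
\item[(ii)] Otherwise, $m\notin\Sc(\alpha)$ and $\Sc(\alpha)\subsetneq\mathcal O$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $\mathcal O\cup\{m\}$ is admissible for $\alpha^\circ$. Indeed, the condition for $m$ holds because $\alpha^\circ_m=1$, and the other conditions hold by \eqref{eq:mono}. Maximality gives $m\in\mathcal O$.

Every $\alpha\in\Lambda$ satisfies $\Sc(\alpha)\subseteq\mathcal O$, because $\alpha^\circ_m\leq\alpha_m$. In case (i), $\mathcal O$ is admissible for $\alpha$, so equality holds. In case (ii), if $m$ belonged to $\Sc(\alpha)$, then \eqref{eq:mono} would give $\alpha_m\leq D/c_m(\Sc(\alpha))\leq D/c_m(\mathcal O)$, a contradiction.
\end{proof}

For every $\alpha$ with $\Sc(\alpha)\neq\emptyset$, each user $k$ is to receive one symbol $w_k(\alpha)$. These symbols are cached at the ENs in $\Sc(\alpha)$. Thus $a=|\{\alpha:\Sc(\alpha)\neq\emptyset\}|$, and the placement is the same for all users.

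\subsection{Delivery}
There is one slot for each $\omega\in\Omega$, so $n=D^M$. In slot $\omega$, the coefficient from EN $m$ to user $k$ is the indeterminate $z_{k,m,\omega_m}$. User $k$ computes
\[
\hat y_k(\alpha)=\sum_{\omega\in\Omega}\Big(\prod_{m=1}^M\omega_m^{\alpha_m-1}\Big)y_k(\omega),\qquad\alpha\in\Omega.
\]
For an $m$-line $\Lambda=\Lambda_m(\alpha)$ and $i\in[1:D]$, define
\[
u(\Lambda,i)=\sum_{\omega:\,\omega_m=i}\Big(\prod_{m'\neq m}\omega_{m'}^{\alpha_{m'}-1}\Big)x_m(\omega).
\]
This does not depend on the choice of $\alpha\in\Lambda$. For fixed $m$, the map from the inputs $x_m(\cdot)$ to these variables is a tensor product of $M-1$ Vandermonde matrices and an identity matrix. It is invertible, so EN $m$ may choose the variables $u(\Lambda,i)$ on the $m$-lines freely. Expanding $y_k(\omega)$, the requirement $\hat y_k(\alpha)=w_k(\alpha)$ becomes
\begin{equation}\label{eq:system}
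\sum_{m=1}^M\sum_{i=1}^D i^{\alpha_m-1}z_{k,m,i}\;u(\Lambda_m(\alpha),i)=w_k(\alpha),
\qquad k\in[1:K],\ \ \Sc(\alpha)\neq\emptyset.
\end{equation}
We show that this system has a solution that the ENs can compute from their caches.

\emph{1) The system is block triangular.} For nonempty $\Sc$, let $\Bc_\Sc=\{\alpha:\Sc(\alpha)=\Sc\}$. Take $\alpha\in\Bc_\Sc$. By Lemma \ref{lem:line}, the line $\Lambda_m(\alpha)$ is owned by $\Sc$ if $m\in\Sc$, and by a strict superset of $\Sc$ if $m\notin\Sc$. Let $\mathbf A_\Sc$ be the matrix of coefficients with which the variables on the lines owned by $\Sc$ enter the $K|\Bc_\Sc|$ equations indexed by $\Bc_\Sc$. If $\Bc_\Sc$ is empty, then $\Sc$ owns no line and can be ignored.

\emph{2) The diagonal blocks are square.} A line owned by $\Sc$ has a direction $m\in\Sc$. For each such $m$, Lemma \ref{lem:line} shows that the $m$-lines owned by $\Sc$ partition $\Bc_\Sc$ into groups of $D/c_m(\Sc)$ points. These lines therefore carry $|\Bc_\Sc|\,c_m(\Sc)$ variables. By \eqref{eq:loads}, the matrix $\mathbf A_\Sc$ has $K|\Bc_\Sc|$ columns.

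\emph{3) The diagonal blocks are invertible.} The determinant of $\mathbf A_\Sc$ is a polynomial in the indeterminates, so it suffices to find one point at which it is nonzero. For $m\in\Sc$, set
\[
z_{k,m,i}=\begin{cases} i^{(j-1)D/c_m(\Sc)}&\text{if $k$ is the $j$th element of }\mathcal J_m(\Sc),\\ 0&\text{if }k\notin\mathcal J_m(\Sc).\end{cases}
\]
At this point, the row $(k,\alpha)$ with $k\in\mathcal J_m(\Sc)$ involves only the line $\Lambda_m(\alpha)$. Up to permutations, $\mathbf A_\Sc$ thus splits into $D\times D$ blocks, one for each line owned by $\Sc$. The rows of the block of an $m$-line are
\[
\big(i^{(\alpha_m-1)+(j-1)D/c_m(\Sc)}\big)_{i\in[1:D]},\qquad \alpha_m\in[1:D/c_m(\Sc)],\quad j\in[1:c_m(\Sc)].
\]
The exponent takes each value in $[0:D-1]$ exactly once. Every block is a Vandermonde matrix with distinct nodes, so $\mathbf A_\Sc$ is invertible over $\F$.

\emph{4) The solution respects the placement.} Solve \eqref{eq:system} block by block, in order of decreasing $|\Sc|$. By induction, the variables on the lines owned by $\Sc$ are linear forms in the symbols $w_k(\alpha)$ with $\Sc(\alpha)\supseteq\Sc$. The owner of every $m$-line contains $m$. Hence the inputs of EN $m$ depend only on symbols that it caches.

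Every line has a nonempty owner, so summing the count in step 2 over $\Sc$ gives $Ka=MD^M$. We have obtained a formal linear scheme with $n/a=K/M$ and no fronthaul.

\subsection{Storage}
Let $\alpha$ be uniform on $\Omega$, and from now on write $\Sc=\Sc(\alpha)$. The number of copies used by the scheme is
\begin{equation}\label{eq:copies}
\frac1a\sum_{\alpha\in\Omega}|\Sc(\alpha)|=\frac KM\,\E|\Sc|.
\end{equation}
It is clearly at most $M$. We show that it is also at most $\tau(M,K)$.

For $\mathcal A\subseteq[1:M]$, let $\E_{\mathcal A}$ denote expectation when $\alpha_m=1$ for $m\in\mathcal A$ and the other coordinates are independent and uniform. By Lemma \ref{lem:line}, we then have $\mathcal A\subseteq\Sc$.

Let $m\notin\mathcal A$, and condition on an $m$-line with owner $\mathcal O$. By the same lemma, the event $m\in\Sc$ has probability $1/c_m(\mathcal O)$, and on this event $\Sc=\mathcal O$. Setting $\alpha_m=1$ also gives $\Sc=\mathcal O$. Therefore
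\begin{equation}\label{eq:loo}
\E_{\mathcal A}\big[\mathbf 1\{m\in\Sc\}\,c_m(\Sc)\,|\Sc|\big]=\E_{\mathcal A\cup\{m\}}|\Sc|,\qquad m\notin\mathcal A.
\end{equation}
By \eqref{eq:loads}, $K|\Sc|=\sum_{m\in\Sc}c_m(\Sc)|\Sc|$, and this also holds when $\Sc$ is empty. Take expectations. Use the inequality in \eqref{eq:loads} for the terms with $m\in\mathcal A$, and \eqref{eq:loo} for the others. This gives
\begin{equation}\label{eq:rec0}
K\,\E_{\mathcal A}|\Sc|\leq|\mathcal A|\big(K-1+\E_{\mathcal A}|\Sc|\big)+\sum_{m\notin\mathcal A}\E_{\mathcal A\cup\{m\}}|\Sc|.
\end{equation}
Let $t_i=\max_{|\mathcal A|=i}\E_{\mathcal A}|\Sc|$. Then \eqref{eq:rec0} implies
\begin{equation}\label{eq:rec}
(K-i)\,t_i\leq i(K-1)+(M-i)\,t_{i+1},\qquad i\in[0:M],
\end{equation}
where the last term is absent for $i=M$.

Put $\rho=K-M\geq1$ and $\beta=(K-1)/(\rho+1)$. We claim that $t_i\leq\beta(i+M/\rho)$. This follows from \eqref{eq:rec} by downward induction from $i=M$, because $K-i>0$ and
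\[
i(K-1)+(M-i)\,\beta\Big(i+1+\frac M\rho\Big)=(K-i)\,\beta\Big(i+\frac M\rho\Big).
\]
For $i=0$, the claim reads $\E|\Sc|\leq\beta M/\rho$. Hence \eqref{eq:copies} is at most $K\beta/\rho=\tau(M,K)$, and Lemma \ref{lem:emul} completes the proof.

\section{Proof of Proposition \ref{prop:cloud}}\label{ap:cloud}
If $K=M$, use $\mathsf{ZF}$ on a fraction $1/M$ of each file and $\mathsf{Cl}$ on the rest. Now let $\rho=K-M\geq1$.

The slots are the points $\omega\in[0:\rho]^M$ with at most one zero coordinate. Their number is $n=\rho^M+M\rho^{M-1}=K\rho^{M-1}$. In slot $\omega$, the coefficient from EN $m$ to user $k$ is $z_{k,m,\omega_m}$. In this appendix, an $m$-line consists of the $\rho+1$ slots obtained by fixing nonzero values for the coordinates other than $m$. Each $m$-line $\Lambda$ carries one symbol $w_k(\Lambda)$ for each user, and these symbols are cached at EN $m$ only. Thus $a=M\rho^{M-1}$.

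User $k$ adds its outputs along each line. On an $m$-line $\Lambda$, a coordinate $m'\neq m$ has a constant value $\omega_{m'}(\Lambda)$. Writing $\sigma_{m'}(\Lambda)=\sum_{\omega\in\Lambda}x_{m'}(\omega)$, we require
\begin{equation}\label{eq:sum}
\sum_{\omega\in\Lambda}y_k(\omega)=\sum_{\omega\in\Lambda}z_{k,m,\omega_m}x_m(\omega)+\sum_{m'\neq m}z_{k,m',\omega_{m'}(\Lambda)}\,\sigma_{m'}(\Lambda)=w_k(\Lambda),\qquad k\in[1:K].
\end{equation}
These are $K$ equations in the $\rho+1$ inputs of EN $m$ on $\Lambda$ and the $M-1$ sums $\sigma_{m'}(\Lambda)$. The coefficient matrix is $K\times K$ and consists of distinct indeterminates, so it is invertible. The solution depends only on $w_1(\Lambda),\ldots,w_K(\Lambda)$. EN $m$ computes its inputs on $\Lambda$ from its cache, and the cloud sends the required value of $\sigma_{m'}(\Lambda)$ to each EN $m'\neq m$.

It remains to check that the ENs can produce the required sums. The $m$-lines are disjoint. They determine $x_m$ in every slot except those with a zero in a coordinate $m'\neq m$. Such a slot lies on exactly one $m'$-line $\Lambda'$, and the other slots of $\Lambda'$ have no zero coordinate. EN $m$ already knows its inputs in those other slots. It chooses its input in the remaining slot so that the sum along $\Lambda'$ equals the value $\sigma_m(\Lambda')$ received from the cloud. Hence \eqref{eq:sum} holds on every line.

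Each symbol is cached once, $n/a=K/M$, and each EN receives $(M-1)\rho^{M-1}=\frac{M-1}{M}\,a$ forms. Lemma \ref{lem:emul} gives the result.

\section{Proof of Proposition \ref{prop:many}}\label{ap:many}
If $M=K$, the triple is $\mathsf{Cl}$. Let $M>K$, and take $n=a=M-1$. In slot $i\in[1:M-1]$, the coefficient from EN $m$ to user $k$ is
\[
\frac{z_{k,m}}{i+k+m}\quad\text{for }m\leq M-K,\qquad\qquad z_{k,m}\quad\text{for }m>M-K.
\]
User $k$ is to receive symbols $w_{k,1},\ldots,w_{k,M-K}$, where $w_{k,m}$ is cached at EN $m$ only. It is also to receive $K-1$ uncached symbols, which we regard as the coefficients of a polynomial $v_k(\theta)$ of degree at most $K-2$. Each EN forms a polynomial $x_m(\theta)$ over $\F$ and sends $x_m(i)$ in slot $i$.

For $m\leq M-K$, let
\[
x_m(\theta)=\sum_{k=1}^Kw_{k,m}\prod_{j\in[1:K]\setminus\{k\}}(\theta+j+m).
\]
This polynomial has degree at most $K-1$. Its value at $\theta=-k-m$ is $b_kw_{k,m}$, where $b_k=\prod_{j\neq k}(j-k)\neq0$. Division with remainder therefore gives
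\[
\sum_{m\leq M-K}\frac{z_{k,m}\,x_m(\theta)}{\theta+k+m}=p_k(\theta)+b_k\sum_{m\leq M-K}\frac{z_{k,m}\,w_{k,m}}{\theta+k+m},
\]
where $p_k$ is a polynomial of degree at most $K-2$ whose coefficients are linear in the symbols. The cloud solves the invertible $K\times K$ system
\[
\sum_{m>M-K}z_{k,m}\,x_m(\theta)=v_k(\theta)-p_k(\theta),\qquad k\in[1:K].
\]
It sends the $K-1$ coefficients of $x_m$ to each of the last $K$ ENs.

User $k$ then observes, at $\theta=1,\ldots,M-1$, the rational function
\[
v_k(\theta)+b_k\sum_{m\leq M-K}\frac{z_{k,m}\,w_{k,m}}{\theta+k+m}.
\]
Multiplying it by $\prod_{m\leq M-K}(\theta+k+m)$ gives a polynomial of degree at most $M-2$, which is determined by the $M-1$ observations. The poles are distinct, so the partial fraction expansion yields $v_k$ and all the $w_{k,m}$.

By Lemma \ref{lem:emul}, the triple $\big(\frac{M-K}{M(M-1)},1,\frac{K(K-1)}{M(M-1)}\big)$ is achievable. Its last entry equals $\frac KM(1-M\mu_c)$, as required.

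\begin{thebibliography}{99}

\bibitem{STS} A.~Sengupta, R.~Tandon, and O.~Simeone, ``Fog-aided wireless networks for content delivery: Fundamental latency tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, pp.~6650--6678, 2017. arXiv:1605.01690.

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' in \emph{Proc. IEEE ISIT}, 2015. arXiv:1510.06121.

\bibitem{NMA} N.~Naderializadeh, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Fundamental limits of cache-aided interference management,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017. arXiv:1602.04207.

\bibitem{ZS} J.~Zhang and O.~Simeone, ``Fundamental limits of cloud and cache-aided interference management with multi-antenna edge nodes,'' arXiv:1712.04266, 2017.

\bibitem{HND} J.~Hachem, U.~Niesen, and S.~Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018. arXiv:1606.03175.

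\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\bibitem{XTL} F.~Xu, M.~Tao, and K.~Liu, ``Fundamental tradeoff between storage and latency in cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, 2017. arXiv:1605.00203.

\bibitem{GENE} A.~M. Girgis, O.~Ercetin, M.~Nafie, and T.~ElBatt, ``Degrees of freedom of interference networks with transmitter-side caches,'' arXiv:1712.05957, 2017.

\bibitem{AEV} V.~S. Annapureddy, A.~El~Gamal, and V.~V. Veeravalli, ``Degrees of freedom of interference channels with CoMP transmission and reception,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~9, 2012. arXiv:1109.5396.

\bibitem{Mot} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp.~4799--4810, 2014.

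\bibitem{Kl} D.~Kleinbock, ``Baker--Sprind\v{z}uk conjectures for complex analytic manifolds,'' arXiv:math/0210369, 2002.

\bibitem{Nazer} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{GWJ} T.~Gou, C.~Wang, and S.~A. Jafar, ``Aiming perfectly in the dark: Blind interference alignment through staggered antenna switching,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~6, 2011.

\bibitem{LSW} A.~Lapidoth, S.~Shamai, and M.~Wigger, ``On cognitive interference networks,'' in \emph{Proc. IEEE Information Theory Workshop}, 2007.

\bibitem{BH} Y.~Benjamini and Y.~Hochberg, ``Controlling the false discovery rate: A practical and powerful approach to multiple testing,'' \emph{J. Roy. Statist. Soc. B}, vol.~57, no.~1, pp.~289--300, 1995.

\bibitem{JSJ} Z.~Jia, H.~Sun, and S.~A. Jafar, ``Cross subspace alignment and the asymptotic capacity of $X$-secure $T$-private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, 2019.

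\end{thebibliography}

\end{document}
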